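\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage,times}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bigo}{\mathcal{O}}
\newcommand{\tbigo}{\widetilde{\mathcal{O}}}
\newcommand{\pre}{\mathrm{pred}}
\newcommand{\suc}{\mathrm{succ}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\tot}[1]{\langle #1\rangle}

\title{\bfseries Perfect Time-Averaging in Token Circulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $k$ identical tokens moving in an anonymous network with $m$ arcs, and ask how evenly a local rule can spread their traffic over time. For the round-robin (rotor-router) rule, Kosowski and Uzna\'nski proved that every arc eventually carries $kT/m\pm\tbigo(\gcd(k,m))$ tokens in any $T$ steps. This gives nearly optimal decentralized patrolling when $\gcd(k,m)$ is small.

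We show that the exact optimum can be reached in every network and for every $k$. We give a deterministic, self-stabilizing variant of round-robin in which a node sometimes keeps a token for one step. Nodes exchange no messages and need no knowledge of $m$ or $k$, and tokens carry no information. After polynomially many steps no token waits again, and every arc carries $\lfloor kT/m\rfloor$ or $\lceil kT/m\rceil$ tokens in every interval of $T$ steps. The idleness is then $\lceil m/k\rceil$, which even a centralized schedule cannot improve. The rule works on all connected Eulerian digraphs and uses logarithmically many bits per arc, and we prove that logarithmic memory is necessary.

The proof rests on a lattice structure of the recurrent states. The same structure yields bounds for the unmodified rule. For all networks and all $k\le m$, almost every recurrent state has idleness $\bigo(\frac mk\log m)$, and rare random faults in the order of moves lead to such states from any start.
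\end{abstract}

\section{Introduction}

A stream of events of rate $\rho$ is \emph{balanced} if every interval of $T$ time steps contains $\lfloor\rho T\rfloor$ or $\lceil\rho T\rceil$ of them. No stream of indivisible events can be more regular, and for this reason balanced streams are optimal in many problems of routing and scheduling~\cite{Haj85,AGH00}. When $k$ tokens move in a network with $m$ arcs, the ideal behavior is that all arcs carry balanced streams of rate $k/m$ simultaneously. We call this \emph{perfect} time-averaging.

A central planner obtains it by spacing the tokens evenly along an Eulerian circuit. The question is whether the tokens can arrive at such an arrangement on their own, starting from an arbitrary one, when each node sees only how many tokens it holds. Independent random walks do not, since their counts keep fluctuating. The round-robin rule (\emph{RR dynamics}) comes much closer. Kosowski and Uzna\'nski~\cite{KU18} showed that on non-bipartite symmetric digraphs its error, over intervals of any length, is eventually $\tbigo(\gcd(k,m))$. Here $\tbigo$ hides factors polylogarithmic in $m$. The guarantee depends on an arithmetic relation between $k$ and $m$, which adding a single token may destroy.

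Our main result answers the question in full. We add to the RR dynamics a local test which occasionally delays a token by one step. The resulting \emph{paced RR dynamics} becomes perfect after polynomially many steps, in every network and for every $k$, and from then on it coincides with the plain RR dynamics. The proof has two ingredients. First, whatever the ordering of ports, the RR dynamics has a perfect orbit. Second, a node which sees tokens leaving along an arc too quickly is certain to be strictly ahead of this orbit, although it does not know the orbit. It can therefore delay a token without falling behind. The total lead over the perfect orbit is polynomial, and each such delay uses up one unit of it.

Sections~\ref{sec:overview} and~\ref{sec:motivation} describe earlier work and the applications. The results are stated in Section~\ref{sec:results}. Section~\ref{sec:lattice} develops the lattice of recurrent states and constructs the perfect orbit. Section~\ref{sec:paced} analyzes the paced dynamics, Section~\ref{sec:memory} contains the lower bounds on memory, and Section~\ref{sec:typical} treats the unmodified dynamics.

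\subsection{Overview of Round-Robin Rules and Pacing}\label{sec:overview}

The RR dynamics originates in the Eulerian walkers of Priezzhev et al.~\cite{PDDK96}. Yanovski et al.~\cite{YWB03} proposed it for patrolling, proved that one token settles into an Eulerian circuit, and studied teams of tokens. On the undirected ring, the time between visits to a node is eventually $\Theta(m/k)$~\cite{KKPS13}. For general graphs, Chalopin et al.~\cite{CDGKLU15} proved that in the limit the tokens follow arc-disjoint circuits, and asked how far apart they can be on these circuits. The answers given in~\cite{KU18} are listed in Table~\ref{tab:results}. That paper leaves open whether the dependence on the number of circuits can be improved.

Delaying early vehicles is a familiar remedy for bunching in public transport. Bartholdi and Eisenstein~\cite{BE12} equalize headways on a single route without a target headway. The work closest to our rule is that of van Lieshout et al.~\cite{LBAH21}. They combine round-robin dispatching with waiting, in a network of lines, and prove that a prescribed headway is eventually met on every line if there are enough vehicles. The combination of round-robin with waiting is thus not new. In our setting no target is supplied. The nodes have to discover the optimal rate, which is in general fractional, from traffic that their own decisions distort, and they have to reach it with no spare tokens. Balanced schedules have also been constructed, centrally, for marked graphs~\cite{MS12}.

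Several of our tools are borrowed. The test for early tokens is the leaky bucket of network calculus~\cite{Cru91}. Comparison of delayed and undelayed rotor walks appears in~\cite{YWB03,KKPS13}. The use of an ordered orbit as a barrier follows Aubry--Mather theory~\cite{Ban88} and the no-passing principle of Middleton~\cite{Mid92}. The correlation arguments of Section~\ref{sec:typical} adapt methods used for random linear extensions~\cite{Shepp82} and random surfaces~\cite{She05}.

\subsection{Motivation and Consequences}\label{sec:motivation}

\subsubsection{Network Patrolling}

A team of agents patrols a network by traversing all of its arcs again and again. Its quality is measured by the \emph{idleness}, the longest time between consecutive traversals of an arc~\cite{Che04,YWB03}. Since $k$ agents make at most $k$ traversals per step, the idleness is at least $\lceil m/k\rceil$. The \emph{competitive ratio} of a strategy is its idleness divided by this value. Decentralized strategies, in which simple agents are guided by marks at the nodes, have been sought both through the RR dynamics and through heuristics that partition the graph~\cite{EB16}.

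\paragraph{Contribution:} The paced dynamics has competitive ratio exactly $1$. We know of no earlier rule, working without communication or global parameters, whose ratio was proved to be bounded on all networks. Because the rule is self-stabilizing, it also recovers the new optimum when agents or links are added or lost. Its price over plain RR is a few counters per arc, and we show that these cannot be avoided. Without counters, the plain rule has ratio $\bigo(\log m)$ in almost all recurrent states, for all $k\le m$. This last statement concerns typical states. We prove no new worst-case bound for the plain rule.

\begin{table}[t]
\centering\small
\begin{tabular}{llll}
\toprule
\textbf{Dynamics} & \emph{Competitive ratio} & \emph{Error of cumulated load} & \emph{Reference}\\
\midrule
RR, every recurrent state$^*$ & $\tbigo(\min\{g_0,\sqrt k,\sqrt n,\diam\})$ & $\tbigo(\min\{g_0,\sqrt n,\diam\})$ & \cite{KU18}\\
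RR, typical recurrent state & $\bigo(\log m)$ & $\tbigo(\sqrt{g_0})$ $^*$ & Thm.~\ref{thm:typical}\\
Paced RR, every initial state & $1$ & less than $1$ & Thm.~\ref{thm:main}\\
\bottomrule
\end{tabular}
\caption{Limit behavior of $k$ tokens on $n$ nodes and $m$ arcs, with $g_0=\gcd(k,m)$. The error is the largest deviation from $kT/m$ over all arcs and intervals. The ratios in the first two rows are for $k\le m$. A star marks results for non-bipartite symmetric digraphs; the others hold for all connected Eulerian digraphs.}
\label{tab:results}
\end{table}

\subsubsection{Load Balancing}

If tokens are tasks passed between processors, one wants each processor to receive its fair share of the work over every window of time. This cumulated form of load balancing was considered in~\cite{BKKMU15,KU18}.

\paragraph{Contribution:} Under the paced dynamics, the cumulated load of each arc eventually differs from its fair share by less than one, over every interval. For a node the difference is less than its degree. This holds for bipartite networks as well, where plain RR may keep all tokens on one side at each step. For the plain rule, we show that in typical recurrent states the error bound of~\cite{KU18} improves to its square root, up to logarithmic factors.

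\section{Exposition of the Results}\label{sec:results}

\subsection{Notation}

Throughout, $G=(V,E)$ is a connected Eulerian digraph with $n$ nodes and $m\geq1$ arcs. Each node $v$ has $d_v$ incoming and $d_v$ outgoing arcs, and loops and parallel arcs are allowed. Undirected networks are included, as symmetric digraphs. An arc $e$ leads from $\pre(e)$ to $\suc(e)$. There are $k\ge1$ tokens, and we write
\[
N=m+k,\qquad \rho=k/m=p/q\quad\text{in lowest terms}.
\]

In the RR dynamics each node has a cyclic order of its outgoing arcs and a pointer to one of them. In a step, it sends out its tokens one at a time along the pointer, advancing the pointer after each. The tokens are at their destinations at the next step. A \emph{state} consists of the pointers and the numbers of tokens at the nodes. It is \emph{recurrent} if the dynamics returns to it.

For an interval $I$ of $|I|$ steps, $C_I(e)$ is the number of tokens sent along $e$ during $I$. The idleness of an execution is the least $T$ such that $C_I(e)\geq1$ for all arcs $e$ and all sufficiently late intervals of length $T$. An execution is \emph{perfect} from step $t_0$ if
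\[
\bigl|C_I(e)-\rho|I|\bigr|<1\qquad\text{for all $e\in E$ and all intervals $I\subseteq[t_0,\infty)$.}
\]
A perfect execution has idleness $\lceil m/k\rceil$.

\subsection{Paced RR Dynamics}

Each node runs one \emph{monitor} for each of its outgoing arcs. The monitor stores a \emph{guess} $\gamma$ for the size of the system, which is a power of two. Guesses are limited by a \emph{cap} $M$, which is a power of two or $\infty$. The monitor of an arc $e$ repeats the following \emph{phase}.
\begin{enumerate}
\item \textbf{Count} the tokens sent along $e$ during $8\gamma^4$ steps. Let $r\ge0$ be the fraction with denominator at most $\gamma$ nearest to the observed number of tokens per step (the smaller one in a tie).
\item Repeat $\gamma^2$ times: \textbf{watch} $e$ until an alarm is raised, then \textbf{rest} for $4\gamma^2$ steps.
\item Replace $\gamma$ by $\min\{2\gamma,M\}$.
\end{enumerate}
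A watch uses two registers $A\in[0,1)$ and $B\in[0,2\gamma^2)$, both set to zero when it begins. In each step of the watch, let $\ell$ be the number of tokens which the RR rule would send along $e$ if the node sent out all of its tokens.
\begin{itemize}
\item If $A+\ell-r\ge1$, the monitor raises an \emph{early alarm}.
\item Otherwise, with $\ell'\le\ell$ the number of tokens actually sent along $e$, it computes
\[
A\leftarrow\max\{0,A+\ell'-r\},\qquad B\leftarrow\max\{0,B+r-\ell'\},
\]
and raises a \emph{late alarm} if the new value of $B$ is at least $2\gamma^2$.
\end{itemize}
\emph{In each step, a node keeps one token for each early alarm raised by its monitors in that step, and sends all its other tokens by the RR rule.} The node has enough tokens to do so, since an early alarm implies $\ell\geq1$.

In an \emph{arbitrary initial state}, the tokens and pointers are arbitrary, and each monitor may be at any point of a phase, with any values of its variables in their ranges.

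\begin{theorem}\label{thm:main}
Let $M\ge N$, where $M=\infty$ is allowed. Start the paced dynamics in an arbitrary state, and let $\Gamma$ be the maximum of $N$ and the initial guesses. There is a step $t_0=\bigo(\Gamma^8)$ from which no token waits, the tokens follow a recurrent orbit of the RR dynamics, and the execution is perfect. In particular, the idleness is $\lceil m/k\rceil$. The total waiting time of all tokens is $\bigo(\Gamma^4)$, and all guesses remain $\bigo(\Gamma^2)$.
\end{theorem}

With $M=\infty$ the rule uses no information about the network. If the guesses start at $1$, it converges in $\bigo(N^8)$ steps with $\bigo(\log N)$ bits per arc. Corrupted guesses affect these bounds but not the outcome. With a finite cap we may truncate the count at $8\gamma^4M$, which never affects a correct count. A monitor is then a finite automaton with $\bigo(\log M)$ bits, and the rule converges from every state in $\bigo(M^8)$ steps. We have not tried to optimize the exponents.

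\subsection{Memory Is Necessary}

A \emph{local rule} specifies a deterministic automaton for each degree. In a step, the automaton at a node reads the number of tokens there, sends some of them through ports of its choice, and changes state. The rule is \emph{optimal} on a network with $k$ tokens if its idleness is $\lceil m/k\rceil$ from every initial configuration.

\begin{theorem}\label{thm:memory}
Consider a local rule whose automata for degrees at most $3$ have at most $S$ states each.
\begin{enumerate}
\item[(a)] If it is optimal on all directed rings with $m+k\le M$, then $S=\Omega(\sqrt M)$.
\item[(b)] If it is optimal on all symmetric trees of maximum degree $3$ with $m+k\le M$, then $S=\Omega(\log M)$.
\end{enumerate}
\end{theorem}

Thus, on Eulerian digraphs of bounded degree, $\Theta(\log M)$ bits per node are necessary and sufficient for optimal patrolling. Even on undirected networks of bounded degree, no finite-state rule is optimal.

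\subsection{Typical States of the Unmodified Dynamics}

We consider two distributions on recurrent states of plain RR. The first is the uniform one. The second arises from small disturbances of timing. Put the tokens in a queue, and repeatedly let the first token make one RR move and go to the back. Then $k$ moves amount to one step of the RR dynamics. Now suppose that before each move, independently with probability $\varepsilon$, the first two tokens of the queue exchange places. Starting from any state, the resulting process has a long-run average distribution of states. We show that this distribution converges as $\varepsilon\to0$, and call the limit the \emph{rare-fault distribution}.

\begin{theorem}\label{thm:typical}
Draw a recurrent state from the uniform distribution, or from the rare-fault distribution of an arbitrary initial state, and run the RR dynamics from it. Let $\theta\ge1$, and let $c>0$ be a constant.
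\begin{enumerate}
\item[(a)] If $k\le m$, then with probability at least $1-2^{-\theta}$ the idleness is at most $2\lceil\frac mk(\log_2k+\theta)\rceil$.
\item[(b)] If $k\le m$, then with probability at least $1-m^{-c}$, for all arcs $e$ and intervals $I$,
\[
C_I(e)=\rho|I|\pm\bigo\bigl(\sqrt{\rho|I|\log m}+\log m\bigr).
\]
\item[(c)] If $G$ is symmetric and not bipartite, then with probability at least $1-m^{-c}$, for all $e$ and $I$,
\[
C_I(e)=\rho|I|\pm\tbigo\bigl(\sqrt{\gcd(k,m)}\bigr).
\]
\end{enumerate}
\end{theorem}

Part (c) uses one lemma of~\cite{KU18}, quoted below as Lemma~\ref{lem:ku}. None of our other results relies on earlier theorems about the RR dynamics.

\section{The Lattice of Recurrent States}\label{sec:lattice}

\paragraph{Odometers:}
Fix an initial state, with $\eta_v$ tokens at node $v$. We describe later states by the vector $x\in\Z^V$ whose entry $x_v$ is the number of tokens sent by $v$ so far. List the arcs leaving $v$ as $e_1,\dots,e_{d_v}$, in cyclic order starting from the initial pointer, and define
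\[
c_{e_i}(x)=\left\lceil\frac{x_v-i+1}{d_v}\right\rceil,\qquad
\Phi(x)_v=\eta_v+\sum_{\suc(e)=v}c_e(x).
\]
So $c_e(x)$ counts the tokens sent along $e$, and $\Phi(x)_v$ counts the tokens which have been available at $v$. We use these formulas for all $x\in\Z^V$, including vectors with negative entries. The values $c_e(x)$ on the arcs leaving $v$ sum to $x_v$, and each is $\lfloor x_v/d_v\rfloor$ or $\lfloor x_v/d_v\rfloor+1$.

Write $d=(d_v)_{v\in V}$ and $\tot x=\sum_vx_v$, and order vectors coordinatewise. Since $G$ is Eulerian,
\begin{equation}\label{eq:basic}
x\le y\ \Rightarrow\ \Phi(x)\le\Phi(y),\qquad
\Phi(x+d)=\Phi(x)+d,\qquad
\tot{\Phi(x)}=\tot x+k.
\end{equation}
Call $x$ \emph{legal} if $\Phi(x)\ge x$. A legal vector describes the state with $\Phi(x)_v-x_v$ tokens at $v$ and the pointer of $v$ advanced by $x_v$ positions. One step of the RR dynamics takes $x$ to $\Phi(x)$.

Two legal vectors describe the same state exactly when they differ by an integer multiple of $d$. Indeed, equal pointers mean that the difference is $(z_vd_v)_v$ with integer $z_v$. Equal numbers of tokens then mean that $z_v$ is the average of $z_{\pre(e)}$ over the arcs $e$ entering $v$. As $G$ is strongly connected, $z$ is constant.

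The states described by legal vectors form the \emph{class} of the initial state. Starting from another state of the class only translates the coordinates, so the classes partition the state space.

\begin{lemma}\label{lem:coarse}
If $x$ is legal, then $c_e(x)-c_{e'}(x)\le N^2/2$ for all arcs $e,e'$.
\end{lemma}
\begin{proof}
Let $a_v=\lfloor x_v/d_v\rfloor$, let $j'<j$ be consecutive values taken by $a$, and let $W=\{v:a_v\ge j\}$. Equally many arcs leave and enter $W$, and there is at least one of each. Those leaving have $c_e(x)\ge j$, and those entering have $c_e(x)\le j'+1$. Summing $x_v\le\Phi(x)_v$ over $W$ shows that the total on leaving arcs exceeds the total on entering arcs by at most $k$. Hence $j-j'\le k+1$. The values $c_e(x)$ therefore differ by at most $(n-1)(k+1)+1\le m(k+1)\le N^2/2$.
\end{proof}

\paragraph{Meets and joins:}
Let $\Omega$ be the set of legal vectors describing recurrent states. It is nonempty, and finite modulo $d$. Let $P$ be a common period of these states. Comparing totals in~\eqref{eq:basic}, we see that $\rho P$ is an integer and
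\begin{equation}\label{eq:period}
\Phi^P(x)=x+\rho P\,d\qquad\text{for all }x\in\Omega.
\end{equation}
In particular $\Phi$ is a bijection of $\Omega$. We write $\wedge$ and $\vee$ for the coordinatewise minimum and maximum.

\begin{lemma}\label{lem:lattice}
The set $\Omega$ is closed under $\wedge$ and $\vee$, and on $\Omega$ the map $\Phi$ commutes with both operations.
\end{lemma}
\begin{proof}
Let $x,y\in\Omega$ and $z_t=\Phi^t(x)\wedge\Phi^t(y)$. Monotonicity gives $\Phi(z_t)\le z_{t+1}$, so $\tot{z_{t+1}}\ge\tot{z_t}+k$. By~\eqref{eq:period} we have $z_P=z_0+\rho Pd$, so $\tot{z_P}=\tot{z_0}+kP$. Equality therefore holds at each step, and $\Phi(z_t)=z_{t+1}$ for $0\le t<P$. Since $z_0\le z_1$, the vector $z_0$ is legal, and it is recurrent. For $\vee$ the same argument applies with the inequalities on $\Phi(z_t)$ reversed.
\end{proof}

\paragraph{A perfect orbit:}
We now take the lower envelope of suitable translates of any recurrent orbit.

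\begin{lemma}\label{lem:perfect}
There is $b\in\Omega$ from which the RR dynamics is perfect.
\end{lemma}
\begin{proof}
Fix $x\in\Omega$, and for $s\in\Z$ define
\[
X(s)=\bigwedge\bigl\{\Phi^t(x)+jd\ :\ t,j\in\Z,\ pt+qj\ge s\bigr\}.
\]
Replacing $(t,j)$ by $(t+P,j-\rho P)$ changes neither the vector nor $pt+qj$. Hence it suffices to take $0\le t<P$, with the least admissible $j$ for each $t$. The meet is thus finite, and Lemma~\ref{lem:lattice} gives $X(s)\in\Omega$ and
\[
X(s)\le X(s+1),\qquad X(s+q)=X(s)+d,\qquad \Phi(X(s))=X(s+p).
\]
For each arc $e$, the integer function $s\mapsto c_e(X(s))$ is nondecreasing and grows by one over any $q$ units. It therefore has the form $\lfloor(s+s_e)/q\rfloor$ with $s_e\in\Z$. For $b=X(0)$ we get $c_e(\Phi^t(b))=\lfloor\rho t+s_e/q\rfloor$, and the increments of this function are balanced.
\end{proof}

\paragraph{Circulations:}
A \emph{circulation} is a permutation $\varphi$ of $E$ with $\pre(\varphi(e))=\suc(e)$. Chalopin et al.~\cite{CDGKLU15} showed that a recurrent orbit on a symmetric digraph follows a circulation. In Section~\ref{sec:typical} we need one circulation which serves the whole class.

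\begin{lemma}\label{lem:circulation}
There is a circulation $\varphi$ such that, for each arc $e$, the difference $c_{\varphi(e)}(\Phi(x))-c_e(x)$ is the same for all $x\in\Omega$.
\end{lemma}
\begin{proof}
Fix $v$, and let $u(x)\in\Z^{d_v}$ list the values $c_e(x)$ on the arcs entering $v$. Then $\Phi(x)_v=\eta_v+\tot{u(x)}$ and $u(x\wedge y)=u(x)\wedge u(y)$. By Lemma~\ref{lem:lattice}, for $x,y\in\Omega$,
\[
\tot{u(x)\wedge u(y)}=\min\{\tot{u(x)},\tot{u(y)}\}.
\]
So $u(x)$ and $u(y)$ are comparable, and $u(\Omega)$ is a chain. It is invariant under adding the all-ones vector $\mathbf 1$. Refine its part between some $u(x)$ and $u(x)+\mathbf 1$ into unit steps, and extend periodically. This gives a chain $(U(j))_{j\in\Z}$ containing $u(\Omega)$, with $\tot{U(j)}=j$ and $U(j+d_v)=U(j)+\mathbf 1$.

Each coordinate of $U(j)$ increases exactly when $j$ passes one residue modulo $d_v$, and different incoming arcs have different residues. The same is true of the counts on the outgoing arcs of $v$, as functions of the number $\eta_v+j$ of tokens sent. Let $\varphi$ match incoming and outgoing arcs of equal residue.
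\end{proof}

On a recurrent orbit, therefore, the load of $\varphi(e)$ at step $t+1$ equals the load of $e$ at step $t$. If $e$ lies on a cycle of $\varphi$ of length $l$, its load is $l$-periodic, and by~\eqref{eq:period} it carries $\rho l$ tokens per period. Hence $q$ divides $l$, and $\varphi$ has at most $m/q=\gcd(k,m)$ cycles.

\section{Convergence of the Paced Dynamics (Proof of Theorem~\ref{thm:main})}\label{sec:paced}

Let $x(t)$ be the odometer of the paced dynamics before step $t$. Then $x(0)=0$, every $x(t)$ is legal, and
\[
x(t+1)=\Phi(x(t))-h(t),
\]
where $h(t)_v$ is the number of early alarms at $v$ in step $t$. Note that $0\le h(t)\le d$. Let $H(I)$ be the total number of early alarms during an interval $I$. Over $I$, the total $\tot x$ grows by $k|I|-H(I)$. Since $\tot x/m$ is the average of the values $c_e(x)$, Lemma~\ref{lem:coarse} gives, for every arc $e$,
\begin{equation}\label{eq:rough}
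\left|C_I(e)-\rho|I|+\frac{H(I)}m\right|\le N^2.
\end{equation}

\subsection{Learning the Rate}

Call a phase \emph{sound} if it is not the first phase of its monitor and its guess is at least $N$. Different unsound phases of one monitor have different guesses, all at most $\Gamma$. Hence the number $U$ of alarms raised in unsound phases satisfies
\begin{equation}\label{eq:unsound}
U\le m(\Gamma^2+\Gamma^2/4+\cdots)\le2m\Gamma^2.
\end{equation}
The rests ensure that other monitors, however wrong, cannot disturb a long count by much.

\begin{lemma}\label{lem:rate}
In a sound phase, $r=\rho$.
\end{lemma}
\begin{proof}
Let $\gamma\ge N$ be the guess and $I$ the counting interval, so $|I|=8\gamma^4$. Consider the alarms of any one monitor during $I$. Its phases with guesses below $\gamma$ have distinct guesses, and contribute at most $\gamma^2/4+\gamma^2/16+\cdots\le\gamma^2/3$ alarms. Each of its other alarms is followed by a rest of at least $4\gamma^2$ steps, so at most $2\gamma^2$ of those fall in $I$. Thus $H(I)/m\le7\gamma^2/3$.

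By~\eqref{eq:rough}, $|C_I(e)-\rho|I||\le10\gamma^2/3<4\gamma^2$. The observed rate therefore differs from $\rho$ by less than $1/(2\gamma^2)$. The denominator of $\rho$ is at most $\gamma$, and distinct fractions with denominators at most $\gamma$ differ by at least $1/\gamma^2$. So $\rho$ is the nearest one.
\end{proof}

\subsection{The Barrier}

In a watch started with zero registers, $A$ is the maximum of $C_I(e)-r|I|$ over all final segments $I$ of the elapsed part of the watch, including the empty one. Likewise $B$ is the maximum of $r|I|-C_I(e)$. The next lemma is the central step. It shows that a sound early alarm never pushes the system below a perfect orbit.

\begin{lemma}\label{lem:barrier}
The whole execution contains $\bigo(\Gamma^4)$ alarms.
\end{lemma}
\begin{proof}
Take $b$ from Lemma~\ref{lem:perfect}, and add a multiple of $d$ so that $\max_ec_e(b)=0$. Then $b\le0$, and $\tot b\ge-mN^2/2$ by Lemma~\ref{lem:coarse}. Put $b(t)=\Phi^t(b)$, and let $u(t)$ be the number of early alarms raised in unsound phases before step $t$. We prove by induction that
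\begin{equation}\label{eq:barrier}
x(t)\ge b(t)-u(t)\,d.
\end{equation}
This holds for $t=0$. Assume it up to $t$, and let $y=\Phi(x(t))$. By~\eqref{eq:basic},
\begin{equation}\label{eq:weak}
y\ge b(t+1)-u(t)\,d,\qquad\text{and so}\qquad c_e(y)\ge c_e(b(t+1))-u(t)\quad\text{for all }e.
\end{equation}
If step $t$ contains an unsound early alarm, then $u(t+1)\ge u(t)+1$, and $x(t+1)\ge y-d$ completes the induction.

Otherwise, consider an early alarm on an arc $e$ in step $t$. Its monitor has $r=\rho$ by Lemma~\ref{lem:rate}, and $\ell=c_e(y)-c_e(x(t))$. So there is $t'\le t$ with
\[
c_e(y)-c_e(x(t'))\ \ge\ \rho(t+1-t')+1\ >\ c_e(b(t+1))-c_e(b(t')).
\]
The strict inequality holds because the orbit of $b$ is perfect. By induction, $c_e(x(t'))\ge c_e(b(t'))-u(t)$. Adding these, we find that the inequality for $e$ in~\eqref{eq:weak} is strict. Both of its sides are integers, so summing~\eqref{eq:weak} over the arcs leaving $v$ gives
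\[
y_v\ge b(t+1)_v-u(t)d_v+h(t)_v.
\]
This is~\eqref{eq:barrier} for $t+1$.

Now take totals in~\eqref{eq:barrier}. We have $\tot{x(t)}=kt-H([0,t))$ and $\tot{b(t)}=kt+\tot b$. By~\eqref{eq:unsound}, the number $H$ of all early alarms satisfies
\[
H\le mN^2/2+mU\le3\Gamma^4.
\]

It remains to count late alarms in sound phases. Such an alarm means that $C_I(e)\le\rho|I|-2\gamma^2$ for some interval $I$ within the watch. By~\eqref{eq:rough}, $H(I)\ge m(2\gamma^2-N^2)\ge m$. The watches of one monitor are disjoint, so it raises at most $H/m$ such alarms. The total number of alarms is at most $2H+U=\bigo(\Gamma^4)$.
\end{proof}

\subsection{Silence Implies Perfection}

Call a step \emph{quiet} if all monitors are watching and none raises an alarm.

\begin{lemma}\label{lem:quiet}
If $3\Gamma^4$ consecutive steps starting at $t_0$ are quiet, then all later steps are quiet, $x(t_0)\in\Omega$, and the execution is perfect from $t_0$.
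\end{lemma}
\begin{proof}
Let $J$ be the given interval. The bounds on the registers imply that every monitor satisfies
\begin{equation}\label{eq:silent}
r|I|-2\gamma^2<C_I(e)<r|I|+1\qquad\text{for all intervals }I\subseteq J.
\end{equation}
Suppose that some monitor has $r\ne\rho$. Its phase is unsound, so $\gamma\le\Gamma$ and $|r-\rho|\ge1/(\gamma m)\ge1/\Gamma^2$. Thus $|J|\,|r-\rho|\ge3\Gamma^2$. But $H(J)=0$, so~\eqref{eq:rough} and~\eqref{eq:silent} give $|J|\,|r-\rho|<N^2+2\gamma^2\le3\Gamma^2$. This contradiction shows that all monitors have $r=\rho$.

By~\eqref{eq:silent}, each arc carries at most $p$ tokens in the first $q$ steps of $J$. Together the arcs carry $kq=pm$ tokens, so each carries exactly $p$. Hence $\Phi^q(x(t_0))=x(t_0)+pd$, and the plain RR orbit of $x(t_0)$ is $q$-periodic. This orbit agrees with the execution during $J$, and $|J|\ge2q$. By periodicity it satisfies $C_I(e)<\rho|I|+1$ for all intervals $I$. Applying this to the complement of $I$ in an interval whose length is a multiple of $q$, we get $C_I(e)>\rho|I|-1$. So the orbit is perfect.

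Finally, no alarm occurs along this orbit. The value of $A$ computed in step $t$ is the maximum of
\[
A_0+C_{[t_0,t]}(e)-\rho(t+1-t_0),
\]
where $A_0$ is its value before step $t_0$, and of terms $C_I(e)-\rho|I|$. The displayed term is $q$-periodic in $t$ and is below $1$ during $J$, so it is always below $1$. The other terms are below $1$ by perfection. In the same way $B$ stays below $2\gamma^2$. By induction on $t$, the execution follows the orbit forever and all its steps are quiet.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $R=\bigo(\Gamma^4)$ be the total number of alarms. The first two phases of a monitor have guesses at most $2\Gamma$. Any later phase, with guess $\gamma$, is preceded by a complete phase containing at least $\gamma^2/4$ alarms. So the largest guess $\gamma_*$ satisfies $\gamma_*^2\le4\max\{\Gamma^2,R\}=\bigo(\Gamma^4)$.

In a step which is not quiet, some monitor counts, rests, or raises an alarm. Counting in the first two phases takes $\bigo(m\Gamma^4)$ steps in total. A later count takes at most $32\gamma_*^2$ steps per alarm of the preceding phase, hence at most $32\gamma_*^2R$ steps in total. Rests take at most $4\gamma_*^2(R+m)$ steps. Thus $\bigo(\Gamma^8)$ steps are not quiet.

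Every finite maximal run of quiet steps is followed by an alarm, and by Lemma~\ref{lem:quiet} it is shorter than $3\Gamma^4$. These runs contain at most $3\Gamma^4R=\bigo(\Gamma^8)$ steps. So an infinite quiet run begins at some $t_0=\bigo(\Gamma^8)$, and Lemma~\ref{lem:quiet} applies to it. The total waiting time is the number of early alarms.
\end{proof}

\paragraph{Travel times:}
The theorem extends to arcs with positive integer travel times, unknown to the nodes, with $m$ denoting their sum. Subdivide the arcs by nodes which forward every token and have no monitors. Only Lemma~\ref{lem:quiet} needs a change. An unmonitored arc repeats the loads of a monitored one with a delay below $m$, so the argument for periodicity applies from step $t_0+m$.

\section{Lower Bounds on Memory (Proof of Theorem~\ref{thm:memory})}\label{sec:memory}

Both proofs change the length of a token-free interval without changing the state which an automaton reaches at its end.

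\paragraph{Directed rings:}
Suppose that $M\ge2S^2+6S$. Place one token on the ring with $S+1$ arcs. By optimality it eventually never waits. A fixed node then reads the word $10^S$ repeatedly and forwards every token at once. Its run becomes periodic, with a period of $j\le S$ laps. Within a block of $S$ zeros some state repeats, which gives a loop of $l$ token-free steps, with $1\le l\le S$.

Take two periods of the run, and insert this loop twice at one place. We obtain a cyclic run of length $m'=2j(S+1)+2l$ in which $k'=2j$ tokens arrive and are forwarded at once. Here $m'+k'\le M$. On the ring with $m'$ arcs, give the $i$-th node the state and the input which this run has at time $-i$. At time $t$, node $i$ is then at position $t-i$ of the run. The idleness of this execution is $S+1+2l$, whereas $\lceil m'/k'\rceil\le S+1+l$. Hence an optimal rule has $M<2S^2+6S$.

\paragraph{Trees:}
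Let $\Delta=\mathrm{lcm}(1,\dots,S)=e^{\bigo(S)}$, and let $l$ be the least odd integer greater than $\Delta+S$. Suppose that $M\ge6l+2$. Place two tokens on the tree formed by three paths of length $l$ with a common endpoint, so that $m=6l$.

By optimality, eventually each arc is traversed exactly once in any $3l$ steps, and no token waits. Matching arrivals with departures at each node gives a circulation which the tokens follow. The lengths of its cycles are multiples of $3l$, and they are even because the graph is bipartite. So there is a single cycle, of length $6l$, on which the tokens are $3l$ apart. This cycle tours the three paths in turn, spending $2l$ steps on each. Consequently, visits of different tokens to the same node are at least $l$ steps apart.

Shift the whole schedule of one token by $\Delta$ steps. At every node, each token-free interval between visits of different tokens is lengthened or shortened by $\Delta$, and retains at least $S$ steps. After $S$ token-free steps an automaton is on a loop whose length divides $\Delta$, so its state at the end of the interval is unchanged. The shifted schedule is therefore an execution of the rule from a suitable configuration. Its idleness is $3l+\Delta$. Hence an optimal rule has $M<6l+2=e^{\bigo(S)}$. \qed

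\section{Results for Unmodified RR Dynamics (Proof of Theorem~\ref{thm:typical})}\label{sec:typical}

\subsection{Correlation Inequalities}

Call a positive weight $w$ on $\Omega$ \emph{admissible} if it is invariant under $\Phi$ and under adding $d$, and
\begin{equation}\label{eq:super}
w(x)w(y)\le w(x\wedge y)\,w(x\vee y)\qquad\text{for all }x,y\in\Omega.
\end{equation}
Such a weight defines a distribution on the recurrent states of the class. We prove the bounds of Theorem~\ref{thm:typical} for every admissible weight. The uniform distribution is a mixture, over classes, of the distributions with $w=1$. The rare-fault distribution is treated in Section~\ref{sec:faults}.

We use two classical facts about a weight satisfying~\eqref{eq:super} on a distributive lattice. The Ahlswede--Daykin inequality~\cite{AD78} states that $w(X)w(Y)\le w(X\wedge Y)w(X\vee Y)$ for finite sets $X,Y$, where $X\wedge Y=\{x\wedge y:x\in X,y\in Y\}$ and similarly for $\vee$. The FKG inequality~\cite{FKG71} states that on a finite distributive lattice, under the normalized weight, an increasing and a decreasing function have nonpositive covariance.

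For $\alpha=(e,t)\in E\times\Z$ let $F_\alpha(x)=c_e(\Phi^t(x))$. By Lemma~\ref{lem:lattice}, $F_\alpha$ takes meets to minima and joins to maxima, and $F_\alpha(x+d)=F_\alpha(x)+1$. So $F_\beta-F_\alpha$ is a function of the state. In particular $C_{[0,T)}(e)=F_{(e,T)}-F_{(e,0)}$. Its mean is $\rho T$, by~\eqref{eq:period} and the invariance of $w$ under $\Phi$. For real $\lambda$, define
\[
K_\lambda(\alpha,\beta)=\ln\E\exp\bigl(\lambda(F_\beta-F_\alpha-\E[F_\beta-F_\alpha])\bigr).
\]

\begin{lemma}\label{lem:triangle}
$K_\lambda(\alpha,\omega)\le K_\lambda(\alpha,\beta)+K_\lambda(\beta,\omega)$ for all $\alpha,\beta,\omega\in E\times\Z$.
\end{lemma}
\begin{proof}
The set $\{x\in\Omega:F_\beta(x)=0\}$ is a finite distributive lattice containing one representative of each state. On it, $e^{\lambda(F_\beta-F_\alpha)}=e^{-\lambda F_\alpha}$ and $e^{\lambda(F_\omega-F_\beta)}=e^{\lambda F_\omega}$ are monotone in opposite directions. Apply the FKG inequality, and note that the means add.
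\end{proof}

\begin{lemma}\label{lem:geometric}
If $\rho(e^\lambda-1)<1$, then $\E e^{\lambda C_{[0,T)}(e)}\le\bigl(1-\rho(e^\lambda-1)\bigr)^{-T}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:triangle} and invariance under $\Phi$, it suffices to treat $T=1$. Let $\alpha=(e,0)$, $\beta=(e,1)$ and $L=F_\beta-F_\alpha\ge0$. Let $n_j$ be the weight of $\{F_\alpha=0,F_\beta=j\}$, which is also the weight of $\{F_\alpha=1,F_\beta=j+1\}$. For $i<j$, apply the Ahlswede--Daykin inequality to
\[
X=\{F_\alpha=1,\ F_\beta=i+1\},\qquad Y=\{F_\alpha=0,\ F_\beta=j\}.
\]
It gives $n_in_j\le n_{i+1}n_{j-1}$. So the law of $L$ is log-concave and its support is an interval.

Let $Z$ be geometric on $\{0,1,\dots\}$ with mean $\rho$. The ratio $\Pr[L=j]/\Pr[Z=j]$ is log-concave, so the values of $j$ at which it is at least $1$ form a nonempty finite interval. Subtract from $e^{\lambda j}$ an affine function of $j$, so that the result $f(j)$ is nonpositive on this interval and nonnegative outside it. Then $\sum_j(\Pr[L=j]-\Pr[Z=j])f(j)\le0$. Since $\E L=\E Z$, we conclude that $\E e^{\lambda L}\le\E e^{\lambda Z}=(1-\rho(e^\lambda-1))^{-1}$.
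\end{proof}

\subsection{Idleness and Cumulated Load}

Let $\varphi$ be the circulation of Lemma~\ref{lem:circulation}.

\paragraph{Part (a):}
Let $T=\lceil\frac mk(\log_2k+\theta)\rceil$. Letting $\lambda\to-\infty$ in Lemma~\ref{lem:geometric}, and using $\rho\le1$, we get
\[
\Pr[C_{[0,T)}(e)=0]\le(1+\rho)^{-T}\le2^{-\rho T}.
\]
If the idleness exceeds $2T$, some arc $e$ is empty during an interval $[t,t+2T)$. The cycle of $e$ carries a token, so its length exceeds $2T$. The arcs $\varphi^{-t-i}(e)$ for $0\le i<T$ are then distinct, and all are empty during $[0,T)$. By Markov's inequality, this has probability at most $(m/T)2^{-\rho T}\le k2^{-\rho T}\le2^{-\theta}$.

\paragraph{Part (b):}
Moving an interval along $\varphi$ and removing full periods does not change the deviation $C_I(e)-\rho|I|$. So it is enough to bound the at most $m^2$ deviations with $I=[0,T)$ and $T<m$. For $|\lambda|\le1/4$ and $\rho\le1$ we have $-\ln(1-\rho(e^\lambda-1))\le\rho\lambda+3\rho\lambda^2$. Lemma~\ref{lem:geometric} and the Chernoff bound give
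\[
\Pr\bigl[|C_{[0,T)}(e)-\rho T|\ge a\bigr]\le2\exp\left(-\min\left\{\frac{a^2}{12\rho T},\frac a8\right\}\right),
\]
and a union bound finishes the proof.

\paragraph{Part (c):}
Form a graph on $E\times\Z$ as follows. Join $(e,t)$ to $(\varphi(e),t+1)$ by an edge of length $0$. For distinct arcs with $\pre(e)=\pre(e')$, join $(e,t)$ to $(e',t)$ by an edge of length $1$. The following is Lemma~4.4 of~\cite{KU18}, applied to the shortest-path distance in this graph.

\begin{lemma}[\cite{KU18}]\label{lem:ku}
If $G$ is a connected non-bipartite symmetric digraph and the circulation $\varphi$ has $g$ cycles, then the distance from $(e,0)$ to $(e,T)$ is $\tbigo(g)$, uniformly in $e$ and $T$.
\end{lemma}

Let $\delta=\tbigo(\gcd(k,m))$ be this bound for our circulation. Across an edge of length $0$, the difference $F_\beta-F_\alpha$ is constant by Lemma~\ref{lem:circulation}, so $K_\lambda(\alpha,\beta)=0$. Across an edge of length $1$ it takes at most two consecutive values, so $K_\lambda(\alpha,\beta)\le\lambda^2/8$ by Hoeffding's lemma. Lemma~\ref{lem:triangle} now gives $K_\lambda((e,0),(e,T))\le\delta\lambda^2/8$, and hence
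\[
\Pr\bigl[|C_{[0,T)}(e)-\rho T|\ge a\bigr]\le2e^{-2a^2/\delta}.
\]
The union bound of part (b) completes the proof.

\subsection{The Rare-Fault Distribution}\label{sec:faults}

It remains to show that this distribution exists and comes from an admissible weight. The argument identifies the faults with the adjacent-transposition walk on linear extensions, familiar from~\cite{KK91}.

\paragraph{Queues as chains:}
A state together with an order of the queue is encoded, modulo $d$, by a \emph{chain}
\[
s=(x_0\le x_1\le\dots\le x_k),\qquad x_k=\Phi(x_0),
\]
in which $x_i-x_{i-1}$ is the unit vector of the node holding the $i$-th token. A move is the map $\tau(s)=(x_1,\dots,x_k,\Phi(x_1))$. A fault is the map $\sigma$ which replaces $x_1$ by $x_1'=x_0+x_2-x_1$. For $k=1$ we let $\sigma$ be the identity. Since $\tau^k$ applies $\Phi$ to every entry, a chain is periodic under $\tau$ modulo $d$ exactly when all its entries are in $\Omega$. We call such chains \emph{recurrent}.

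Let $\Pi(x)=\Phi^P(x)-\rho Pd$. This map is monotone, preserves totals, and fixes $\Omega$ pointwise. Suppose that $x,y\in\Omega$ satisfy $x\le y\le\Phi(x)$. Any $z$ between $x$ and $y$ is legal, since $\Phi(z)\ge\Phi(x)\ge z$. Its iterates under $\Pi$ stay between $x$ and $y$, keep their total, and eventually lie in $\Omega$. It follows that the maximal chains of the lattice $\Omega\cap[x,\Phi(x)]$ have unit steps. They are therefore exactly the recurrent chains starting at $x$. Let $w(x)\ge1$ be their number.

\begin{lemma}\label{lem:admissible}
The weight $w$ is admissible.
\end{lemma}
\begin{proof}
Invariance holds because $\Phi$ and translation by $d$ are automorphisms of $\Omega$. Let $w_j(x)$ count the sequences $x=y_0\le y_1\le\dots\le y_j=\Phi(x)$ in $\Omega$. By Lemma~\ref{lem:lattice}, all such sequences together form a distributive lattice. The Ahlswede--Daykin inequality, for the counting weight and the sets of sequences starting at two given vectors, shows that $w_j$ satisfies~\eqref{eq:super}. A sequence has at most $k$ strict steps, so $w_j(x)/\binom jk\to w(x)$ as $j\to\infty$.
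\end{proof}

\begin{lemma}\label{lem:connected}
Any two recurrent chains are connected by a sequence of applications of $\tau$, $\tau^{-1}$ and $\sigma$ which passes only through recurrent chains.
\end{lemma}
\begin{proof}
The maximal chains of a finite distributive lattice are connected by changes of one entry at a time, because they correspond to the linear extensions of a poset. A change of $x_i$ is carried out by $\tau^{-(i-1)}\sigma\tau^{i-1}$. So all recurrent chains starting at the same vector are connected.

If $x\le y\le\Phi(x)$ in $\Omega$, some recurrent chain starting at $x$ contains $y$, and moves take it to a chain starting at $y$. For arbitrary $x\le z$ in $\Omega$, put $y_t=\Phi^t(x)\wedge z$. Then $y_t\le y_{t+1}\le\Phi(y_t)$, $y_0=x$, and $y_t=z$ for large $t$. So the chains starting at $x$ are connected to those starting at $z$. Any two elements of $\Omega$ have a common upper bound, which completes the proof.
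\end{proof}

\begin{lemma}\label{lem:limit}
As $\varepsilon\to0$, the long-run average distribution of the queue process tends to the uniform distribution on the recurrent chains of the class, taken modulo $d$.
\end{lemma}
\begin{proof}
We first determine the effect of one fault on a recurrent chain $s$. If $\sigma(s)$ is not recurrent, then $x_1'\notin\Omega$. The vector $\Pi(x_1')$ lies between $x_0$ and $x_2$ and has the same total as $x_1$, so it is $x_1$ or $x_1'$. It cannot be $x_1'$, which would then be recurrent. Hence $\tau^{kP}(\sigma(s))=s$ modulo $d$. Define $\bar\sigma(s)=\sigma(s)$ if this chain is recurrent, and $\bar\sigma(s)=s$ otherwise. Then $\bar\sigma$ is an involution on recurrent chains, and moves take $\sigma(s)$ to the $\tau$-cycle of $\bar\sigma(s)$.

The long-run average distribution $\pi_\varepsilon$ is stationary for the finite Markov chain which applies $\tau$ with probability $1-\varepsilon$ and $\tau\sigma$ otherwise. Let $\pi$ be a limit point as $\varepsilon\to0$. It is invariant under $\tau$, so it is supported on recurrent chains and is constant on each $\tau$-cycle. Let $O$ be a cycle, and let $\mathcal B$ be the set of chains which reach $O$ under $\tau$. Stationarity gives
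\[
\pi_\varepsilon(\mathcal B)=(1-\varepsilon)\pi_\varepsilon(\mathcal B)+\varepsilon\pi_\varepsilon(\sigma^{-1}\mathcal B),
\]
so $\pi_\varepsilon(\mathcal B)=\pi_\varepsilon(\sigma^{-1}\mathcal B)$. In the limit this becomes
\[
\sum_{s\in O}\pi(s)=\sum_{s\in O}\pi(\bar\sigma(s)).
\]
If $\pi$ attains its maximum on $O$, it therefore attains it on $\bar\sigma(O)$ too. By Lemma~\ref{lem:connected}, $\pi$ is constant on all recurrent chains.
\end{proof}

Under the uniform distribution on recurrent chains, the state $x_0$ has probability proportional to $w(x_0)$. Lemmas~\ref{lem:admissible} and~\ref{lem:limit} thus complete the proof of Theorem~\ref{thm:typical}.

\section{Conclusion}

Decentralized patrolling and cumulated load balancing can be solved exactly, for every Eulerian network and every number of tokens, by round-robin with finitely many one-step delays. Logarithmic memory is sufficient for this, and in general necessary. Without any added memory, round-robin patrols within a logarithmic factor of the optimum in almost all recurrent states.

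Three questions remain open here. On symmetric digraphs, our lower bound of $\Omega(\log\log M)$ bits does not match the upper bound of $\bigo(\log M)$. The convergence time of the paced dynamics is polynomial in $m+k$ but is probably far from the best possible. Finally, Theorem~\ref{thm:typical} concerns the limit of rare faults, and we do not know whether its bound on idleness survives, at a typical time, when faults occur at a constant rate.

\end{document}
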